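\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}{-\hspace{-2.4ex}\int}
\newcommand{\step}[2]{\medskip\noindent\textit{Step #1. #2}}
\DeclareMathOperator{\ran}{ran}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\title{The magnetization ripple at arbitrary noise strength:\\ uniqueness, jumps, and the infinite film}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ripple in a polycrystalline ferromagnetic film is modelled by a nonlocal singular elliptic equation driven by white noise of strength $\sigma$. Ignat and Otto proved well-posedness on the torus for $\sigma$ below a random threshold. We remove the threshold. Almost surely, the renormalized energy has exactly one minimizer for all $\sigma$ outside a locally finite random set, and exactly two on that set. All minimizers are nondegenerate, and they are limits of solutions with mollified noise, independently of the mollifier. A given $\sigma$ is almost surely not exceptional, but every interval contains an exceptional value with positive probability. We also construct stationary ground states on the whole plane for every $\sigma$.
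\end{abstract}
\noindent{\scriptsize\textbf{Keywords:} singular stochastic PDE, nonconvex variational problem, transversality, infinite volume, micromagnetics.}\\
{\scriptsize\textbf{MSC:} 35R60, 60H17, 35J60, 82D40.}

\tableofcontents

\section{Introduction}

Each grain of a polycrystalline ferromagnetic film has its own easy axis. The magnetization reacts to this frozen disorder by a fine transversal oscillation, the ripple. Ignat and Otto \cite{IO} described it by a nonconvex, nonlocal energy in two dimensions, in which the disorder is a white noise of strength $\sigma$. The Euler--Lagrange equation is singular, since one of its products is not classically defined. Their main theorem states that on the torus, for $\sigma$ below a random threshold, the equation with mollified noise has a unique small solution, whose limit does not depend on the mollifier.

This leaves two restrictions: weak noise and periodicity. The first was addressed by Ignat, Otto, Ried and Tsatsoulis \cite{IORT}. For every $\sigma$ they proved that a renormalized energy has minimizers, and that the law of this energy, in the topology of $\Gamma$-convergence, is universal in a large class of approximations of the noise. Their result does not single out a solution and does not give convergence of the minimizers. Because the energy is not convex, they did not expect almost sure uniqueness; see \cite[Remark 1.8]{IORT}. The second restriction is pointed out in \cite[Section 2]{IO} as requiring new arguments. We are not aware of any result on it.

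We show that the minimizer is almost surely unique after all, and we describe how it depends on $\sigma\in[0,\infty)$ for a fixed realization of the noise. It follows an analytic branch, except at isolated values of $\sigma$ where it jumps to another one. These jumps do occur. The convergence statement of \cite{IO} holds for all $\sigma$ at once, including the jump values. On the plane, we obtain the existence of stationary ground states.

The argument on the torus has two parts. The first one rests on a familiar observation: shifting finitely many modes of the noise adds a linear term to the energy, so that the minimal energy is concave in the shift. For fixed $\sigma$ this gives uniqueness; see \cite{Cox} for general results of this type. For families we use the dimension bound of \cite{AAC}, in the way Bernard and Contreras \cite{BC} did for Lagrangian systems, and transversality in the spirit of \cite{Smale}.

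These tools alone neither exclude a degenerate minimizer at some random $\sigma$, nor produce jumps. The second part, specific to the ripple, does both. It shows that the irregularity of the noise prevents a certain third derivative of the energy from vanishing. Arguments by separation of scales of this kind are known under the name of true roughness \cite{FS,GL}.

Coercivity comes from the Howarth--K\'arm\'an--Monin identity for the Burgers operator, which was used in \cite{GJO} and brought to the present model in \cite{IORT}. For the plane, the new point is an energy estimate that is uniform in the volume. The passage to a limit in law, jointly with the disorder, follows the idea of \cite{AW}.

\section{The model and its renormalized energy}\label{sec:model}

Until Section \ref{sec:plane}, functions and distributions live on the torus $[0,1)^2$, unless stated otherwise. The symbol $\int$ also denotes the duality pairing, and $\langle\cdot\rangle$ is the expectation. Let $P$ be the projection onto functions of vanishing average in $x_1$, and let
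\[
R=|\partial_1|^{-1}\partial_1,\qquad S=R\partial_2,\qquad \LL=-\partial_1^2-|\partial_1|^{-1}\partial_2^2 .
\]
Only the projection under $P$ of the white noise matters, and we call it $\xi$. Up to a factor, the energy of \cite{IO} is
\begin{equation}\label{energy}
\tfrac12\EE(u)-\sigma\int\xi u,\qquad
\EE(u)=\int(\partial_1u)^2+\big(|\partial_1|^{-\frac12}\eta_u\big)^2,\qquad \eta_u=\partial_2u-\tfrac12\partial_1u^2,
\end{equation}
for $u=Pu$. Its Euler--Lagrange equation reads
\begin{equation}\label{EL}
\LL u+P\big(uSu+\tfrac12Su^2+\tfrac12u|\partial_1|u^2\big)=\sigma\xi .
\end{equation}

Regularity is measured in the Besov spaces $B^s_p=B^s_{p,\infty}$ and $C^s=B^s_\infty$ for the scaling $(\lambda x_1,\lambda^{3/2}x_2)$; see the Appendix. For the exponents at hand, $C^s$ is the H\"older space of \cite{IO}. We fix $0<\eps\le\frac1{50}$. Let $\XX$ be the Banach space of pairs $X=(\xi,F)\in PC^{-\frac54-\eps}\times PC^{-\frac34-\eps}$. To $X\in\XX$ we associate
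\[
v=\LL^{-1}\xi\in C^{\frac34-\eps},\qquad z=|\partial_1|^{-1}\partial_2v\in C^{\frac14-\eps},\qquad\text{so that } Sv=\partial_1z .
\]
Let $\WW$ be the Hilbert space of all $w=Pw$ with $\|w\|_\WW^2=\int w\LL w<\infty$. With $u=v+w$, the renormalized energy is
\begin{equation}\label{Eren}
E(X;w)=\int\tfrac12(\partial_1w)^2+\tfrac12g^2-zw\partial_1w+Fw,\qquad
g=|\partial_1|^{-\frac12}\big(\partial_2w-\tfrac12\partial_1u^2\big).
\end{equation}
If $\xi$ is smooth and $F=P(vSv)$, expanding the square shows that $E(X;w)$ differs from $\frac12\EE(u)-\int\xi u$ by a constant. Up to normalization, $E$ is the functional of \cite{IORT}. Its critical points solve
\begin{equation}\label{ELw}
\LL w+N(X;w)=0,\qquad N(X;w)=P\big(F+wSv+uSw+\tfrac12Su^2+\tfrac12u|\partial_1|u^2\big),
\end{equation}
which is the renormalized equation of \cite{IO}. We shall use the Hessian $H_w=\LL+D_wN$ and the quadratic map $T_w(\psi)=\frac12D_w^2N(\psi,\psi)$:
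\begin{align}
H_w\psi&=\LL\psi+P\big(\psi Su+uS\psi+S(u\psi)+\tfrac12\psi|\partial_1|u^2+u|\partial_1|(u\psi)\big),\label{H}\\
T_w(\psi)&=P\big(\psi S\psi+\tfrac12S\psi^2+\psi|\partial_1|(u\psi)+\tfrac12u|\partial_1|\psi^2\big).\label{T}
\end{align}

Now let $\xi$ be white noise. Let $\phi$ be a symmetric Schwartz function of integral one, and let the subscript $\ell$ denote convolution with $\ell^{-5/2}\phi(x_1/\ell,x_2/\ell^{3/2})$. Put $F^\ell=P(v_\ell Sv_\ell)$ and $X^\ell=(\xi_\ell,F^\ell)$. By \cite[Lemmas 4 and 8]{IO}, there is $X=(\xi,F)$, almost surely independent of $\phi$, whose norm has all moments and which satisfies
\[
\big\langle\sup_{\ell\le\ell_0}\|X^\ell-X\|_\XX^p\big\rangle^{\frac1p}\lesssim\ell_0^{\eps/2}\qquad\text{for }\ell_0\le1,\ p<\infty .
\]
By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{rate}
\|X^\ell-X\|_\XX=O(\ell^{\eps/3}).
\end{equation}
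Noise of strength $\sigma$ corresponds to $X_\sigma=(\sigma\xi,\sigma^2F)$, and then $u=\sigma v+w$. We write $E_\sigma=E(X_\sigma;\cdot)$ and define $X_\sigma^\ell$ in the same way.

\section{Main results}\label{sec:results}

Our first result removes the threshold from \cite[Theorems 2 and 9]{IO}.

\begin{thm}\label{T1}
Almost surely, there is a set $\Sigma\subset(0,\infty)$ with finitely many points in each bounded interval such that the following holds for all $\sigma\ge0$ simultaneously.
\begin{enumerate}
\item[(i)] $E_\sigma$ has exactly one minimizer if $\sigma\notin\Sigma$, and exactly two if $\sigma\in\Sigma$. Each minimizer lies in $C^{\frac54-2\eps}$, solves \eqref{ELw}, and has a coercive Hessian on $\WW$.
\item[(ii)] Outside $\Sigma$, the minimizer is a real analytic function of $\sigma$ with values in $C^{\frac54-2\eps}$. At a point of $\Sigma$, its one-sided limits are the two minimizers.
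\item[(iii)] Let $w$ minimize $E_\sigma$. There is $\delta>0$ such that for all small $\ell$, equation \eqref{EL} with $\xi_\ell$ in place of $\xi$ has exactly one smooth solution $u^\ell=Pu^\ell$ with $\|u^\ell-\sigma v_\ell-w\|_{C^{5/4-2\eps}}\le\delta$. It satisfies
\[
\|u^\ell-\sigma v_\ell-w\|_{C^{5/4-2\eps}}=O(\ell^{\eps/3}).
\]
In particular, $u^\ell$ converges in $C^{\frac34-\eps}$ to $\sigma v+w$, which does not depend on $\phi$. If $\sigma\notin\Sigma$ and $\ell$ is small, then $u^\ell$ is the unique global minimizer of \eqref{energy} with noise $\xi_\ell$.
\end{enumerate}
Moreover, for each given $\sigma\ge0$, almost surely $\sigma\notin\Sigma$.
\end{thm}

The null set in (iii) may depend on $\phi$. For small $\sigma$, the minimizer is the solution of \cite{IO}, by local uniqueness near $(\sigma,w)=(0,0)$. The next result shows that neither the set $\Sigma$ nor the selection by minimality can be dispensed with.

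\begin{thm}\label{T2}
For every nonempty open interval $I\subset(0,\infty)$, the event $\Sigma\cap I\ne\emptyset$ has positive probability. For every $\sigma>0$, with positive probability $E_\sigma$ has at least two local minimizers, so that \eqref{ELw} has at least two solutions.
\end{thm}

As anticipated in \cite[Remark 1.8]{IORT}, uniqueness transfers universality from the energy to the ripple itself.

\begin{cor}\label{C}
Let $\xi_j$ be smooth random periodic fields satisfying \cite[Assumption 1.1]{IORT}: they are centered, stationary, invariant in law under reflection in $x_1$, and obey the spectral gap inequality of white noise. Suppose that they converge in law to white noise. Fix $\sigma$, and let $u_j$ be any measurable choice of minimizer of \eqref{energy} with noise $\xi_j$. Then $u_j$ converges in law in $C^{\frac34-\eps}$ to $\sigma v+w$, where $w$ is the unique minimizer of $E_\sigma$.
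\end{cor}

The proofs use three lemmas. The first two are deterministic. Lemma \ref{Lreg} applies to all critical points; the regularity of all minimizers was left open in \cite[Remark 1.8]{IORT}.

\begin{lem}\label{Lreg}
The energy $E$ is a continuous polynomial on $\XX\times\WW$ with $D_wE=\LL w+N$. The map $N(X;\cdot)\colon\WW\to\WW^*$ and its derivatives in $w$ are compact, so that $H_w$ is Fredholm of index zero. There is a continuous polynomial map $\Psi\colon\XX\times\WW\to C^{\frac54-2\eps}$ with $\Psi(X,w)=w$ at every critical point $w$. At such a point, $\ker H_w\subset C^{\frac54-2\eps}$. If $X$ is smooth, so is every critical point.
\end{lem}

The second lemma is essentially contained in \cite{IORT}. We give a short proof of the form we need.

\begin{lem}\label{Lcoer}
There is a constant $C$ such that
\[
E(X;w)\ge\tfrac14\EE(w)-C(1+\|X\|_\XX)^C,\qquad \|w\|_\WW^2\le C\big(\EE(w)+\EE(w)^3\big).
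\]
The functional $E(X;\cdot)$ is weakly lower semicontinuous and attains its minimum. If $X_j\to X$ in $\XX$ and $w_j$ minimizes $E(X_j;\cdot)$, then a subsequence converges in $\WW$ to a minimizer of $E(X;\cdot)$. The same holds for minimization over a fixed closed ball of $\WW$.
\end{lem}

The third lemma is where the noise has to be rough. For $\sigma>0$, let $\DD_\sigma$ be the linear space of complex-valued $\psi=P\psi\in C^{\frac54-2\eps}$ such that
\begin{equation}\label{D}
\LL\psi+\sigma P(\psi Sv)+\sigma R(\psi\partial_2v)\in C^{-\frac12}.
\end{equation}
We extend $H_w$ and $T_w$ to complex arguments by the formulas \eqref{H} and \eqref{T}.

\begin{lem}\label{Lrough}
Almost surely, the following holds for all $\sigma,\sigma'>0$ and for the data $(\sigma\xi,F')\in\XX$ with arbitrary $F'$.
\begin{enumerate}
\item[(i)] $\DD_\sigma$ contains the difference of any two critical points, and the kernel of the Hessian at any critical point.
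\item[(ii)] If $w\in PC^{\frac54-2\eps}$ and $\psi\in\DD_\sigma\setminus\{0\}$, then $T_w(\psi)\ne0$.
\item[(iii)] If $\sigma\ne\sigma'$, then $\DD_\sigma\cap\DD_{\sigma'}=\{0\}$.
\end{enumerate}
\end{lem}

We turn to the infinite film. In \cite[Section 2]{IO}, periodicity is introduced as a substitute for the Zeeman energy $\frac12\int u^2$. We therefore restore that term in \eqref{energy} and take $\xi$ to be white noise on $\R^2$. Now $v=(1+\LL)^{-1}\xi$ and $z=|\partial_1|^{-1}\partial_2v$. In Section \ref{sec:plane} we check that these are stationary random functions, and that the Wick product $F=v\,\partial_1z$ equals $f+\partial_1f$ for another stationary random function $f$. The total energy is infinite, so minimality refers to local perturbations. Let $\rho(x)=(1+|x_1|)^{-3/2}(1+|x_2|)^{-2}$.

\begin{defn}\label{Dgs}
A ground state is a pair $(w,g)$ with $w,\partial_1w,g\in L^2(\R^2,\rho\,dx)$ such that, with $u=\sigma v+w$,
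\begin{equation}\label{constr}
\partial_2w-\tfrac12\partial_1u^2=|\partial_1|^{\frac12}g,
\end{equation}
and such that for all $\varphi=\partial_1\chi$ with $\chi\in C_c^\infty(\R^2)$,
\begin{equation}\label{gs}
\int_{\R^2}w\varphi+\partial_1w\,\partial_1\varphi+g\gamma+\tfrac12\big(\varphi^2+(\partial_1\varphi)^2+\gamma^2\big)
-\sigma z\,\partial_1\big(w\varphi+\tfrac12\varphi^2\big)+\sigma^2f(\varphi-\partial_1\varphi)\ \ge0,
\end{equation}
where $\gamma=R|\partial_1|^{\frac12}\big(\partial_2\chi-u\varphi-\frac12\varphi^2\big)$.
\end{defn}

The left-hand side of \eqref{gs} is the change of the renormalized energy, Zeeman term included, under $w\mapsto w+\varphi$. It is finite, because $\gamma$ has bounded support in $x_2$ and decays like $|x_1|^{-3/2}$. Its part linear in $\varphi$ must vanish, which is the weak form of the renormalized Euler--Lagrange equation on the plane.

\begin{thm}\label{T3}
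For every $\sigma>0$ there is a probability space carrying a white noise $\xi$ on $\R^2$ and fields $w,g$, such that $(\xi,w,g)$ is stationary and $(w,g)$ is almost surely a ground state. Moreover, with a universal constant $C$,
\[
\big\langle w^2+(\partial_1w)^2+g^2\big\rangle\le C(\sigma^4+\sigma^{36}).
\]
\end{thm}

Theorem \ref{T3} is an existence result only. We do not prove that the ground state on the plane is unique, or that it is a function of $\xi$. On the torus, we do not know whether $\Sigma$ is nonempty with probability one.

\textit{Outline of the paper.} Lemmas \ref{Lreg} and \ref{Lcoer} are proved in Section \ref{sec:det}, and Lemma \ref{Lrough} in Section \ref{sec:rough}. Section \ref{sec:main} contains the proofs of the results on the torus, and Section \ref{sec:plane} that of Theorem \ref{T3}. The Appendix collects the facts on Besov spaces that we use.

\section{The deterministic problem. Proof of Lemmas \ref{Lreg} and \ref{Lcoer}}\label{sec:det}

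\begin{proof}[Proof of Lemma \ref{Lreg}]
\step{1}{For $2\le p\le\infty$, $N$ is a continuous polynomial map from $\XX\times B^1_p$ to $B_p^{-\frac34-2\eps}$.}
Let $w\in B^1_p$. By \eqref{prod1} and \eqref{prod2}, $u^2\in B_p^{\frac34-\eps}$. Hence
\[
Su^2\in B_p^{-\frac34-2\eps},\qquad |\partial_1|u^2\in B_p^{-\frac14-\eps},\qquad Sw\in B_p^{-\frac12-\eps}.
\]
Multiplication by $v$ preserves the last two spaces by \eqref{prod1}. Multiplication by $w$ lowers their exponents by at most $\frac14$, by \eqref{prod2}. Finally, $wSv=w\partial_1z\in B_p^{-\frac34-\eps}$ by \eqref{prod1}. All these are bounded multilinear operations.

\step{2}{The energy and its derivative.}
We have $k_1^2+k_2^2/|k_1|\gtrsim(|k_1|+|k_2|^{2/3})^2$. Therefore $\WW\subset B^1_2$, and $PB_2^{-\frac34-2\eps}$ embeds compactly into $\WW^*$. Since $u^2\in B_2^{\frac34-\eps}$, we have $g\in L^2$, and $E$ is a continuous polynomial. The formula for $D_wE$ follows by integration by parts for smooth $w$, and then by density. Compactness follows from Step 1 with $p=2$.

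\step{3}{Regularity.}
The map $w\mapsto-\LL^{-1}N(X;w)$ sends $B^1_p$ to $B_p^{\frac54-2\eps}$. This space embeds into $B^1_q$ for $\frac1q=\frac1p-\frac1{12}$, because $\frac52\cdot\frac1{12}<\frac14-2\eps$. Six iterations lead from $B^1_2$ to $B^1_\infty$, and a seventh one to $C^{\frac54-2\eps}$. Let $\Psi$ be this sevenfold iterate. It fixes critical points. If $w$ is critical and $H_w\psi=0$, then $\psi=D_w\Psi(X,w)\psi$ by the chain rule, so $\psi\in C^{\frac54-2\eps}$. If $X$ is smooth and $w\in C^s$ with $s>1$, then $N\in C^{s-\frac32-\eps}$. A critical point thus lies in $C^{s+\frac12-\eps}$, and by iteration it is smooth.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lcoer}]
By continuity it suffices to prove the two inequalities for smooth $w$. Put $A=\EE(w)^{1/2}$ and $\delta_hw=w(\cdot+he_1)-w$.

\step{1}{The Howarth--K\'arm\'an--Monin identity.}
The increment $D=\delta_hw$ satisfies
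\[
\partial_2D=\delta_h\eta_w+D\,\partial_hD+w\,\partial_1D .
\]
We multiply by $|D|$ and integrate. Since $\partial_1w=\partial_hD-\partial_1D$, the last term contributes $-\frac12\int|D|D\,\partial_hD$. This gives
\begin{equation}\label{HKM}
\partial_h\int|\delta_hw|^3=-6\int|\delta_hw|\,\delta_h\eta_w .
\end{equation}
The right-hand side is $\lesssim A^2$, because $|\delta_hw|$ is bounded by $CA$ in $L^2_{x_2}H^1_{x_1}$. As $w=-\int_0^1\delta_hw\,dh$, we obtain $\|w\|_2\lesssim A^{2/3}$.

\step{2}{The lower bound.}
In this step constants depend polynomially on $\|X\|_\XX$. We have
\begin{equation}\label{geta}
g=|\partial_1|^{-\frac12}\eta_w-R|\partial_1|^{\frac12}\big(vw+\tfrac12v^2\big).
\end{equation}
The H\"older exponent of $v$ exceeds $\frac12$, so $v$ is a multiplier of $L^2_{x_2}H^{1/2}_{x_1}$. The $L^2$ norm of the last term in \eqref{geta} is therefore $\lesssim1+(\|w\|_2\|\partial_1w\|_2)^{1/2}\lesssim1+A^{5/6}$. Next, $|\int zw\partial_1w|\lesssim A^{5/3}$. Finally, write $F=\partial_1F_1+\partial_2F_2$ with $F_1\in C^{\frac14-\eps}$ and $F_2\in C^{\frac34-\eps}$. Then
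\[
\Big|\int Fw\Big|=\Big|\int F_1\partial_1w+F_2(\eta_w+w\partial_1w)\Big|\lesssim A+A^{5/3}.
\]
Altogether $E\ge\frac12A^2-C(1+A)^{11/6}$, and Young's inequality gives the claim.

\step{3}{The bound in $\WW$.}
On each line $x_2=\mathrm{const}$, Sobolev's inequality gives
\[
\||\partial_1|^{\frac12}w^2\|_2^2\le\|w^2\|_2\|\partial_1w^2\|_2\lesssim\|w\|_4^2\|\partial_1w\|_2^2\lesssim\||\partial_1|^{\frac14}w\|_2^2\,\|\partial_1w\|_2^2 .
\]
The $x_2$-derivative of $\||\partial_1|^{\frac14}w\|_2^2$ is $2\int|\partial_1|w\,|\partial_1|^{-\frac12}\partial_2w\,dx_1$. Hence this quantity is $\lesssim A\|w\|_\WW$ uniformly in $x_2$. It follows that $\|w\|_\WW^2\lesssim A^2+A^3\|w\|_\WW$, as required.

\step{4}{Compactness.}
The functional $E(X;w)-\frac12\|w\|_\WW^2$ has a compact gradient, so it is weakly sequentially continuous. This gives lower semicontinuity and existence. It also shows that a weakly convergent minimizing sequence has convergent norms, and thus converges strongly. The $w_j$ are bounded by Steps 2 and 3, and so they form a minimizing sequence for $E(X;\cdot)$. The same argument applies on a closed ball.
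\end{proof}

\section{Roughness of the noise. Proof of Lemma \ref{Lrough}}\label{sec:rough}

For $\kappa\in C_c^\infty(\{k_1>0\})$ and $0<\lambda\le1$, let $\kappa_\lambda$ be the Fourier multiplier with symbol $\kappa(\lambda k_1,\lambda^{3/2}k_2)$. Then $\kappa_\lambda P=\kappa_\lambda$ and $\kappa_\lambda R=i\kappa_\lambda$, and $\|\kappa_\lambda f\|_\infty\lesssim\lambda^s$ for $f\in C^s$. By \eqref{comm},
\begin{equation}\label{freeze}
\kappa_\lambda(\psi f)=\psi\,\kappa_\lambda f+O(1)\qquad\text{for }\psi\in C^{\frac9{10}},\ f\in C^{-\frac45},
\end{equation}
uniformly in $x$ and $\lambda$.

\begin{proof}[Proof of Lemma \ref{Lrough}]
\step{1}{The stochastic input.}
The operator $M=|\partial_1|-4S^2\LL^{-1}$ has the symbol
\[
|k_1|\,\frac{|k_1|^3-3k_2^2}{|k_1|^3+k_2^2}.
\]
Neither this symbol nor that of $S$ vanishes at $(1,1)$. Fix $\kappa$ with $\kappa(1,1)\neq0$. The variables $\kappa_\lambda Sv(x)$ and $\kappa_\lambda Mv(x)$ are centered complex Gaussians. Their variances are Riemann sums, asymptotic as $\lambda\downarrow0$ to positive multiples of $\lambda^{-3/2}$ and $\lambda^{-1/2}$. So $\lambda^{1/2}|\kappa_\lambda Sv(x)|$ and $|\kappa_\lambda Mv(x)|$ tend to infinity in probability. Thus almost surely, for all rational $x$,
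\begin{equation}\label{rough}
\limsup_{\lambda\downarrow0}\lambda^{\frac12}|\kappa_\lambda Sv(x)|=\infty,\qquad
\limsup_{\lambda\downarrow0}|\kappa_\lambda Mv(x)|=\infty .
\end{equation}
The rest of the proof uses only \eqref{rough} and $X\in\XX$.

\step{2}{Proof of (i).}
Let $w,\psi\in C^{\frac54-2\eps}$ and $u=\sigma v+w$. In \eqref{H} we write $Su=\sigma Sv+Sw$ and
\[
S(u\psi)=R\big(\sigma\psi\partial_2v+\psi\partial_2w+u\partial_2\psi\big).
\]
By \eqref{prod1}, all terms other than the three in \eqref{D} lie in $C^{-\frac12}$, boundedly in $w$ and $\psi$. In view of Lemma \ref{Lreg}, this proves the claim on kernels. If $w$ and $w+\psi$ are critical points, then $\int_0^1H_{w+t\psi}\psi\,dt=0$, and again $\psi\in\DD_\sigma$.

\step{3}{Proof of (iii).}
For $\psi\in\DD_\sigma$, \eqref{D} and \eqref{freeze} give
\begin{equation}\label{para}
\kappa_\lambda\LL\psi=-2\sigma\psi\,\kappa_\lambda Sv+O(\lambda^{-\frac12}).
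\end{equation}
If also $\psi\in\DD_{\sigma'}$, then $(\sigma-\sigma')\psi\,\kappa_\lambda Sv=O(\lambda^{-1/2})$. By \eqref{rough}, $\psi$ vanishes at all rational points, and hence everywhere.

\step{4}{Proof of (ii).}
Relation \eqref{para} holds for every $\kappa\in C_c^\infty(\{k_1>0\})$. We apply it to the product of our $\kappa$ with the symbol of $S\LL^{-1}$, which is smooth for $k_1>0$ and homogeneous of degree $-\frac12$. This yields
\begin{equation}\label{para2}
\kappa_\lambda S\psi=-2\sigma\psi\,\kappa_\lambda S^2\LL^{-1}v+O(1).
\end{equation}
Now apply $\kappa_\lambda$ to the four terms of \eqref{T}. Since $\frac12S\psi^2=R(\psi\partial_2\psi)$, each of the first two gives $\psi\kappa_\lambda S\psi+O(1)$, by \eqref{freeze}. For the third, note that $|\partial_1|=-R\partial_1$ and that $\partial_1(u\psi)-\sigma\psi\partial_1v$ is bounded. Using \eqref{freeze} twice, we find $\sigma\psi^2\kappa_\lambda|\partial_1|v+O(1)$. The fourth term is a bounded function. With \eqref{para2} we arrive at
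\[
\kappa_\lambda T_w(\psi)=\sigma\psi^2\,\kappa_\lambda Mv+O(1).
\]
If $T_w(\psi)=0$, then \eqref{rough} forces $\psi=0$.
\end{proof}

\section{Proof of the main results on the torus}\label{sec:main}

\subsection{Shifting the noise}

Let $V_n$ be the space of real trigonometric polynomials with frequencies $0<|k_1|\le2\pi n$, $|k_2|\le2\pi n$. Let $d_n$ be its dimension, $\Pi_n$ the $L^2$ projection onto it, and $V=\bigcup_nV_n$. The space $V$ is dense in $\WW^*$. In particular, every linear form on a finite-dimensional subspace of $\WW$ is represented by an element of $V$.

Fix a mask $\phi$. Let $\Omega$ be the set of those $\xi$ for which \eqref{rough} holds and $X^\ell$ converges in $\XX$ for all $\eps\in(0,\frac1{50}]$. It has full measure and is invariant under $\xi\mapsto\xi+a$ for $a\in V$. Indeed, with $k=\LL^{-1}a$,
\[
F(\xi+a)=F(\xi)+P(kSv+vSk+kSk).
\]
Inserting this into \eqref{ELw} gives $N(X_\sigma(\xi+a);w-\sigma k)=N(X_\sigma(\xi);w)$. Consequently, up to a constant independent of $w$,
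\begin{equation}\label{shift}
E\big(X_\sigma(\xi+a);w-\sigma k\big)=E_{\sigma,a}(w):=E\big(X_\sigma(\xi);w\big)-\sigma\int aw .
\end{equation}
The functional $E_{\sigma,a}$ belongs to the data $(\sigma\xi,\sigma^2F-\sigma a)$, so Lemmas \ref{Lreg}--\ref{Lrough} apply to it. Let $K(\sigma,a)$ be its set of minimizers. By Lemma \ref{Lcoer}, this set is compact and upper semicontinuous in $(\sigma,a)\in[0,\infty)\times V_n$. A line contains at most two of its points, since on a line $E_{\sigma,a}$ is a coercive polynomial of degree at most four.

The variable $\Pi_n\xi$ is a standard Gaussian independent of $\xi-\Pi_n\xi$. By Fubini's theorem, for each $n\ge1$:
\begin{equation}\label{null}
\begin{gathered}
\text{an event $B\subset\Omega$ is null if and only if, for almost every $\xi$,}\\
\text{the set $\{a\in V_n:\xi+a\in B\}$ is Lebesgue null.}
\end{gathered}
\end{equation}
The events below are projections of Borel sets in Polish spaces, so they are measurable for the completed measure.

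\subsection{Uniqueness and convergence. Proof of Theorem \ref{T1} and Corollary \ref{C}}

\begin{proof}[Proof of Theorem \ref{T1}]
For $\sigma=0$ we have $E_0=\frac12\EE$. Its only minimizer is $0$, with Hessian $\LL$. In Steps 1--4 we assume $\sigma>0$. For $\xi\in\Omega$ and $h\in V_n$, put
\begin{equation}\label{Phi}
\Phi(\sigma,h)=\max_{w\in\WW}\Big(\int hw-E_\sigma(w)\Big).
\end{equation}
The maximizers form the set $K(\sigma,h/\sigma)$.

\step{1}{For fixed $\sigma$, the minimizer is almost surely unique.}
The function $\Phi(\sigma,\cdot)$ is convex, and $\Pi_nw$ is a subgradient at $h$ for every maximizer $w$. A convex function is differentiable almost everywhere, so $\Pi_nK(\sigma,a)$ is a single point for almost every $a\in V_n$. By \eqref{shift} and \eqref{null}, $\Pi_nK(\sigma,0)$ is almost surely a single point. This holds for all $n$, which proves the claim.

\step{2}{Almost surely, for all $m\ge0$, $\sigma>0$ and $b\in V_m$, the affine hull of $K(\sigma,b)$ has dimension at most $d_m+1$.}
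We use the following result of \cite{AAC}. For a convex function on an open convex subset of $\R^d$, the points at which the subdifferential has dimension at least $r$ form a set of Hausdorff dimension at most $d-r$.

Locally in $(\sigma,h)$, the maximum in \eqref{Phi} can be restricted to a bounded subset of $\WW$, on which $\partial_\sigma^2E_\sigma$ is bounded. Hence $\Phi+C\sigma^2$ is locally convex in $(\sigma,h)$ for large $C$. Each maximizer $w$ provides a subgradient whose $h$-component is $\Pi_nw$. Let $n>m$, and let $Z$ be the set of $(\sigma,h)$ for which $\Pi_nK(\sigma,h/\sigma)$ has affine dimension at least $d_m+2$. Then $Z$ has Hausdorff dimension at most $d_n-d_m-1$. The image of $Z\times V_m$ under $(\sigma,h,b)\mapsto h/\sigma-b$ therefore has dimension at most $d_n-1$, and is null in $V_n$. By \eqref{shift} and \eqref{null}, almost surely $\Pi_nK(\sigma,b)$ has affine dimension at most $d_m+1$ for all $\sigma$ and all $b\in V_m$. Now let $n\to\infty$.

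For $m=0$ we learn that $K(\sigma,0)$ lies on a line. So there are at most two minimizers, for all $\sigma$ simultaneously.

\step{3}{Almost surely, $\ker H_w=\{0\}$ for all $\sigma$ and all minimizers $w$.}
Let $B_n$ be the event that there are $\sigma$ and a minimizer $w$ with $\ran H_w+V_n=\WW^*$ and one of the following properties:
\begin{enumerate}
\item[(a)] $\dim\ker H_w\ge2$;
\item[(b)] $\ker H_w=\R\psi$ with $\psi\ne0$, and $T_w(\psi)$ does not vanish identically on $H_w^{-1}(V_n)$.
\end{enumerate}
If $\xi\in\Omega$ has a degenerate minimizer, then $\xi\in B_n$ for large $n$. Indeed, $\ran H_w$ is closed and of finite codimension. Thus $\ran H_w+V_n=\WW^*$ for large $n$, and $\bigcup_nH_w^{-1}(V_n)$ is dense in $\WW$. Moreover $T_w(\psi)\neq0$ for $0\ne\psi\in\ker H_w$, by Lemma \ref{Lrough} (i) and (ii).

It remains to see that $B_n$ is null. Fix $\xi\in\Omega$, and put
\[
\Gamma(\sigma,w)=\sigma^{-1}D_wE_\sigma(w),\qquad
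\MM=\big\{(\sigma,w):\ \Gamma(\sigma,w)\in V_n,\ \ran H_w+V_n=\WW^*\big\}.
\]
The smooth map $\Gamma$ is Fredholm of index one, and it is transversal to $V_n$ on $\MM$. So $\MM$ is a second countable manifold of dimension $d_n+1$, whose tangent space contains $\{0\}\times H_w^{-1}(V_n)$. If $a\in V_n$ and $\xi+a\in B_n$, then by \eqref{shift} we have $a=\Gamma(\sigma,w)$ for some $(\sigma,w)\in\MM$, where $w$ minimizes $E_{\sigma,a}$ and satisfies (a) or (b).

The differential of $\Gamma\colon\MM\to V_n$ vanishes on $\{0\}\times\ker H_w$. In case (a), its rank is at most $d_n-1$. These values $a$ form a null set by Sard's theorem.

Near a point with $\ker H_w=\R\psi$ and $\|\psi\|_\WW=1$, the self-adjoint operator $\LL^{-1}H_w$ on $\WW$ has exactly one small eigenvalue $\nu(\sigma,w)$. It is simple and smooth, and $D_w\nu=2T_w(\psi)$ at that point. The points of $\MM$ with one-dimensional kernel at which $\nu|_\MM$ has nonzero differential form a submanifold $\MM'$ of dimension $d_n$, locally given by $\nu=0$. In case (b), $(\sigma,w)\in\MM'$. Furthermore,
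\[
E_{\sigma,a}(w+t\psi)=E_{\sigma,a}(w)+\tfrac{t^3}3\int T_w(\psi)\psi+O(t^4),
\]
so minimality gives $\int T_w(\psi)\psi=0$. This says that $(0,\psi)$ is tangent to $\MM'$. Hence $a$ is a critical value of $\Gamma\colon\MM'\to V_n$, a map between manifolds of equal dimension. These values are null as well. We conclude by \eqref{null}.

\step{4}{Almost surely, whenever there are two minimizers, their energies cross transversally in $\sigma$.}
Let $w_0,w_1$ be nondegenerate critical points of $E_{\sigma,a}$ with equal energy and $\Pi_nw_0\ne\Pi_nw_1$. By the implicit function theorem they extend to smooth branches over a neighborhood of $(\sigma,a)$ in $(0,\infty)\times V_n$. The difference $e=E_{\sigma,a}(w_0)-E_{\sigma,a}(w_1)$ along the branches satisfies
\[
\nabla_ae=-\sigma\Pi_n(w_0-w_1)\ne0 .
\]
Thus all such quadruples $(\sigma,a,w_0,w_1)$ form a second countable manifold of dimension $d_n$. The critical points of its projection onto $a$ are those with $\partial_\sigma e=0$. Sard's theorem, \eqref{shift} and \eqref{null} show that almost surely no such pair with $\partial_\sigma e=0$ exists for $a=0$. This holds for all $n$, which with Step 3 proves the claim.

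\step{5}{Proof of (i) and (ii).}
Let $\Sigma$ be the set of $\sigma$ with two minimizers, and let $\sigma\ge0$. At a minimizer, $H_w$ is nonnegative, injective and Fredholm, hence coercive. So each minimizer lies on a locally unique analytic branch of critical points in $\WW$. Composing with $\Psi$ shows that the branch is analytic in $C^{\frac54-2\eps}$. By Lemma \ref{Lcoer}, all minimizers for nearby $\sigma'$ lie on these one or two branches. If there are two, then by Step 4 one of them is strictly better to the left of $\sigma$, and the other one to the right. Hence $\Sigma$ has no accumulation point in $[0,\infty)$, and (i) and (ii) follow. The last sentence of the theorem is Step 1.

\step{6}{Proof of (iii).}
We apply the implicit function theorem at $(X_\sigma,w)\in\XX\times\WW$. There is a neighborhood $U$ of $w$ in $\WW$ such that for small $\ell$, the functional $E(X_\sigma^\ell;\cdot)$ has exactly one critical point $w^\ell$ in $U$, and $\|w^\ell-w\|_\WW\lesssim\|X^\ell-X\|_\XX$. Since $\Psi$ is locally Lipschitz, the same bound holds in $C^{\frac54-2\eps}$, and \eqref{rate} gives the rate. The function $u^\ell=\sigma v_\ell+w^\ell$ is smooth by Lemma \ref{Lreg}, and it solves \eqref{EL} with noise $\xi_\ell$.

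Let $\sigma v_\ell+w'$ be any smooth solution with $\|w'-w\|_{C^{5/4-2\eps}}\le\delta\le1$. By \eqref{ELw} and Step 1 of the proof of Lemma \ref{Lreg},
\[
\|w'-w\|_\WW\lesssim\delta+\|X^\ell-X\|_\XX .
\]
So $w'\in U$ and $w'=w^\ell$ if $\delta$ and $\ell$ are small. Finally, if $\sigma\notin\Sigma$, then by Lemma \ref{Lcoer} all minimizers of $E(X_\sigma^\ell;\cdot)$ lie in $U$ for small $\ell$, and thus equal $w^\ell$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Let $v_j=\LL^{-1}P\xi_j$. By \cite[Proposition 1.9]{IORT}, the pairs $(P\xi_j,P(v_jSv_j))$ converge in law in $\XX$ to $(\xi,F')$. Here $F'$ is the limit in all moments of $P(vSv_t)$ as $t=2^{-n}\downarrow0$, where $v_t=e^{-t|\partial_1|\LL}v$. Each Fourier coefficient of $F'$ is the sum of the same mean-square convergent series in the second Wiener chaos as that of $F$. Hence $F'=F$. By Skorokhod's representation we may assume almost sure convergence. Lemma \ref{Lcoer} and the almost sure uniqueness of $w$ give $u_j-\sigma v_j\to w$ in $\WW$. Lemma \ref{Lreg} improves this to convergence in $C^{\frac54-2\eps}$.
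\end{proof}

\subsection{Existence of jumps. Proof of Theorem \ref{T2}}

Nonconvexity alone does not produce jumps. For instance, the minimizer of $(|y|^2-1)^2-h\cdot y$ on $\R^2$ is unique for all $h\neq0$, and a typical path of $h$'s avoids the origin. Lemma \ref{Lrough} excludes this scenario.

\begin{proof}[Proof of Theorem \ref{T2}]
Fix $\sigma\in I$. Fix also $\xi\in\Omega$ for which Step 2 of the proof of Theorem \ref{T1} holds, so that all sets $K(\sigma',a)$ with $\sigma'>0$, $a\in V$ have finite affine dimension. We shall use the following selection principle:
\begin{equation}\label{sel}
\begin{gathered}
\text{if $\tau_j\downarrow0$, $c_j\to c$ in $V_n$, and $w_j\in K(\sigma',a+\tau_jc_j)$, then}\\
\text{a subsequence of $w_j$ converges to a maximizer of $\textstyle\int cw$ on $K(\sigma',a)$.}
\end{gathered}
\end{equation}
Indeed, adding the two minimality inequalities gives $\int c_j(w_j-w')\ge0$ for all $w'\in K(\sigma',a)$, and Lemma \ref{Lcoer} applies. In the same way, maximizers of $\int(b+\tau_jc_j)w$ on a compact set accumulate only at points that maximize $\int cw$ among the maximizers of $\int bw$.

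\step{1}{$E_\sigma$ is not convex.}
Otherwise $Q(w)=\lim_{t\uparrow\infty}t^{-4}E_\sigma(tw)=\frac18\int w^2|\partial_1|w^2$ would be convex. Take nonzero smooth functions $p(x_1)$, $q(x_1)$ of mean zero with disjoint supports. Then
\[
Q(p\pm tq)=Q(p)+\tfrac{t^2}4\int p^2|\partial_1|q^2+O(t^4).
\]
The integral is negative, because the kernel of $|\partial_1|$ is negative off the diagonal. This contradicts convexity.

\step{2}{There is $a_0\in V$ such that $K(\sigma,a_0)$ has more than one point.}
Suppose not. Then on each $V_n$ the function $\Phi(\sigma,\cdot)$ of \eqref{Phi} is differentiable, and its gradient is the projection of the maximizer. Since $\Phi(\sigma,\cdot)$ grows superlinearly, the gradient is onto $V_n$. Given $\bar w\in\WW$, we thus find $h_n\in V_n$ whose maximizer $w_n$ satisfies $\Pi_nw_n=\Pi_n\bar w$. For every $\psi\in\WW$,
\[
E_\sigma(\bar w\pm\psi)\ge E_\sigma(w_n)\pm\int h_n\psi .
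\]
Hence $E_\sigma(w_n)\le\frac12(E_\sigma(\bar w+\psi)+E_\sigma(\bar w-\psi))$. In particular $w_n$ is bounded, and so it converges weakly to $\bar w$. By lower semicontinuity $E_\sigma$ is midpoint convex, hence convex. This contradicts Step 1.

\step{3}{No affine plane contains infinitely many points of $K(\sigma,a_0)$.}
On such a plane, $E_{\sigma,a_0}-\min E_{\sigma,a_0}$ would be a coercive polynomial of degree at most four with infinitely many singular zeros. By B\'ezout's theorem it has a repeated factor. This factor is not linear, by coercivity. So the polynomial is the square of a quadratic one, and its zero set is an ellipse
\[
w_\theta=\bar w+e^{i\theta}\psi+e^{-i\theta}\bar\psi,\qquad\psi\neq0 .
\]
All $w_\theta$ are minimizers. Therefore $\bar w\in C^{\frac54-2\eps}$, and $\psi\in\DD_\sigma$ by Lemma \ref{Lrough} (i). The gradient $D_wE_{\sigma,a_0}(w_\theta)$ is a trigonometric polynomial in $\theta$ that vanishes identically. Its coefficient of $e^{2i\theta}$ is $T_{\bar w}(\psi)$. This contradicts Lemma \ref{Lrough} (ii).

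\step{4}{There are open balls $U_0,U_1\subset\WW$ and $b,a_*\in V$ such that
\begin{equation}\label{sep}
\sup_{w\in U_0}\int bw<\inf_{w\in U_1}\int bw,
\end{equation}
and $K(\sigma,a_*)$ is contained in $U_0\cup U_1$ and meets both balls.}

Consider finite chains $K(\sigma,a_0)=K_0\supset K_1\supset\dots\supset K_J$, where $K_{j+1}$ is the set of maximizers on $K_j$ of $\int b_jw$ for some $b_j\in V$, and $K_J$ has at least two points. Choose one for which the affine dimension $r$ of $K_J$ is minimal. Then every proper exposed face of the convex hull of $K_J$ is a single point of $K_J$. So $K_J$ contains the relative boundary of its convex hull. If $r\ge2$, a plane through a relative interior point would contradict Step 3. Thus $r=1$ and $K_J=\{w_0,w_1\}$. Choose $b$ and small balls $U_i\ni w_i$ with \eqref{sep}.

Say that a family of sets indexed by $s\in[-1,1]$ \emph{switches} if all of them lie in $U_0\cup U_1$, the one for $s=-1$ lies in $U_0$, and the one for $s=1$ lies in $U_1$. The sets of maximizers of $\int sbw$ on $K_J$ switch. Suppose that $c_s\in V$ is affine in $s$ and that the maximizers of $\int c_sw$ on $K_{j+1}$ switch. By the remark after \eqref{sel}, the maximizers of $\int(b_j+\tau c_s)w$ on $K_j$ then switch for small $\tau>0$. By induction we obtain an affine family $c_s$ whose maximizers on $K_0$ switch. By \eqref{sel}, the sets $K(\sigma,a_0+\tau c_s)$ switch for small $\tau>0$. The conditions ``contained in $U_i$'' are open in $s$ and mutually exclusive. Since $[-1,1]$ is connected, one of these sets meets both balls.

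\step{5}{Two local minimizers.}
Let $a_*\in V_n$. By Lemma \ref{Lcoer}, as $a\to a_*$ in $V_n$, the minimizers of $E_{\sigma,a}$ on $\overline{U_i}$ approach the compact set $K(\sigma,a_*)\cap U_i$. So for all $a$ near $a_*$ they are interior points, and $E_{\sigma,a}$ has a local minimizer in each ball. For almost every $\xi$ we have thus found some $n$ and a nonempty open set of such $a\in V_n$. If the event of having two local minimizers were null, this would contradict \eqref{null}.

\step{6}{A jump in $\sigma$.}
Choose $\sigma'\in I$, $\sigma'>\sigma$, such that $K(t,a_*)\subset U_0\cup U_1$ for all $t\in[\sigma,\sigma']$. After possibly exchanging the balls and the sign of $b$, we may assume that $K(\sigma',a_*)$ meets $U_1$. Let $Y$ and $Y'$ be the linear spans of the differences of points of $K(\sigma,a_*)$ and of $K(\sigma',a_*)$, respectively. They are finite-dimensional, and $Y\cap Y'=\{0\}$ by Lemma \ref{Lrough} (i) and (iii). Hence there is $c\in V$ that acts as $-b$ on $Y$ and as $b$ on $Y'$. By \eqref{sel} and \eqref{sep}, for $a=a_*+\tau c$ with small $\tau>0$,
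\[
K(\sigma,a)\subset U_0,\qquad K(\sigma',a)\subset U_1,\qquad K(t,a)\subset U_0\cup U_1\ \text{ for all }t\in[\sigma,\sigma'] .
\]
These conditions are open in $a\in V_n$, for any $n$ with $a_*,c\in V_n$. By connectedness, they imply that $K(t,a)$ meets both balls for some $t\in I$. So for a nonempty open set of $a\in V_n$, the noise $\xi+a$ has more than one minimizer for some strength in $I$. We conclude by \eqref{null} as in Step 5.
\end{proof}

\section{The infinite film. Proof of Theorem \ref{T3}}\label{sec:plane}

We work on tori of side $L\ge3$ and denote by $\|\cdot\|_p$ the $L^p$ norm for the \emph{normalized} measure. No constant depends on $L$. For $0<s<1$ put
\[
[a]_{s,p}=\sup_{0<h\le1}h^{-s}\|\delta_ha\|_p,\qquad |a|_{s,p}=\|a\|_p+[a]_{s,p}.
\]
A Littlewood--Paley decomposition in $x_1$ gives, for conjugate exponents $q,q'$,
\begin{equation}\label{dual}
\Big|\av a\,\partial_1b\Big|\lesssim|a|_{s,q}\,[b]_{t,q'}\qquad\text{if }s+t>1 .
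\end{equation}
Only the seminorm of $b$ appears, because the kernel of each block of $\partial_1$, including the lowest one, has mean zero.

\subsection{An energy estimate uniform in the volume}

Given $L$-periodic functions $v,z,f$ and a smooth $w=Pw$, define $g$ as in \eqref{Eren}, and let
\[
E_L(w)=\av\tfrac12\big(w^2+(\partial_1w)^2+g^2\big)-zw\partial_1w+f(w-\partial_1w).
\]

\begin{lem}\label{Lvol}
Let $\mu=|v|_{\frac23,36}+|z|_{\frac15,36}+\|f\|_2^{1/2}$. If $E_L(w)\le E_L(0)$, then
\[
A:=\Big(\av w^2+(\partial_1w)^2+g^2\Big)^{\frac12}\lesssim\mu^2+\mu^{18}.
\]
\end{lem}

\begin{proof}
Put $Y=\sup_{0<h\le1}\|\delta_hw\|_3$, $B=A^{5/6}Y^{1/6}$ and $q=\frac{36}{17}$. Since $\|\delta_hw\|_2\le hA$, interpolation between $L^2$ and $L^3$ gives $[w]_{\frac56,q}\le B$. For $h\le1$, the function $a=|\delta_hw|$ therefore satisfies $|a|_{\frac56,q}\lesssim B$.

\step{1}{The bound on $Y$.}
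We use \eqref{HKM} with $\eta_w=|\partial_1|^{\frac12}g+\partial_1(vw+\frac12v^2)$. The first term contributes $\lesssim A^2$. For the second, $\frac1{q'}=\frac1{36}+\frac12$, so H\"older's inequality gives $[vw+\frac12v^2]_{\frac15,q'}\lesssim\mu(A+\mu)$. As $\frac56+\frac15>1$, \eqref{dual} yields
\begin{equation}\label{Y}
Y^3\lesssim A^2+\mu(A+\mu)B .
\end{equation}

\step{2}{The energy comparison.}
Since $\frac{35}{36}=\frac12+\frac1q$, we have $[w^2]_{\frac56,\frac{36}{35}}\le2AB$. By \eqref{dual},
\[
\Big|\av zw\partial_1w\Big|=\tfrac12\Big|\av z\,\partial_1w^2\Big|\lesssim\mu AB .
\]
Moreover $E_L(0)=\frac18\||\partial_1|^{\frac12}v^2\|_2^2\lesssim|v^2|_{\frac23,2}^2\lesssim\mu^4$. Hence $E_L(w)\le E_L(0)$ implies
\[
A^2\lesssim\mu^4+\mu^2A+\mu AB .
\]

\step{3}{Conclusion.}
We may assume $A>C\mu^2$ for a large constant $C$. Then $A\lesssim\mu B$, that is, $A\lesssim\mu^6Y$, and consequently $B\lesssim\mu^5Y$. Also $\mu(A+\mu)\le(1+\mu)A$. Inserting these into \eqref{Y} gives $Y^3\lesssim(\mu^{11}+\mu^{12})Y^2$. Thus $A\lesssim\mu^{17}+\mu^{18}$.
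\end{proof}

\subsection{Passage to the plane}

\begin{proof}[Proof of Theorem \ref{T3}]
\step{1}{The stochastic terms.}
Let $\alpha=|k_1|+|k_1|^3$. The fields $v$ and $z$ arise from $\xi$ through the multipliers $|k_1|/(\alpha+k_2^2)$ and $ik_2/(\alpha+k_2^2)$. Integrating the squares in $k_2$, we find that their spectral densities in $k_1$ are constant multiples of
\[
s_v(k_1)=k_1^2\alpha^{-\frac32}\lesssim(1+|k_1|)^{-\frac52},\qquad s_z(k_1)=\alpha^{-\frac12}.
\]
Both are integrable. So $v$ and $z$ are stationary Gaussian random functions, with $\langle(\delta_hv)^2\rangle\lesssim h^{3/2}$ and $\langle(\delta_hz)^2\rangle\lesssim h^{1/2}$.

The field $f=(1+\partial_1)^{-1}F$ is defined as a double Wiener integral. The square of the $L^2$ norm of its kernel is bounded by a multiple of
\[
\iint\frac{s_v(k_1)\,(k_1')^2s_z(k_1')}{1+(k_1+k_1')^2}\,dk_1\,dk_1'
\lesssim\iint\frac{dk_1\,dk_1'}{(1+|k_1|)^{2}(1+|k_1+k_1'|)^{3/2}}<\infty .
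\]
Here we used $(k_1')^2s_z(k_1')\lesssim(1+|k_1|)^{1/2}(1+|k_1+k_1'|)^{1/2}$. Thus $f$ is a stationary random function, and it has all moments by hypercontractivity. By dominated convergence, $F=f+\partial_1f$ is the limit of $v_\ell Sv_\ell-\langle v_\ell Sv_\ell\rangle$ for any mask. The subtracted constant is not seen by test functions of the form $\partial_1\chi$.

\step{2}{Finite volume.}
Take cutoffs $\theta_L\in C_c^\infty((0,L)^2)$, equal to one on $[1,L-1]^2$ and uniformly bounded in $C^1$. Let $E_L$ and $\mu_L$ correspond to the periodic extensions of $\theta_L\cdot(\sigma v,\sigma z,\sigma^2f)$. Binary expansion of $h$ gives $[a]_{s,p}\le\sum_{j\ge0}2^{js}\|\delta_{2^{-j}}a\|_p$. Since $\frac23<\frac34$ and $\frac15<\frac14$, Step 1 implies $\langle\mu_L^p\rangle\lesssim\sigma^p$ for every $p<\infty$.

By Lemma \ref{Lvol}, $E_L$ is bounded below. Enumerate the trigonometric polynomials $w=Pw$ with rational coefficients, and let $w_L$ be the first one with
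\begin{equation}\label{almost}
E_L(w_L)\le\min\big\{E_L(0),\ \inf E_L+L^{-3}\big\},
\end{equation}
the infimum being over smooth $w=Pw$. Let $g_L$ be the associated field.

We now translate all fields by a uniformly distributed vector in $[0,L)^2$, independent of $\xi$, and keep the notation. This has four consequences:
\begin{itemize}
\item the law of $(\xi,v,z,f)$ is unchanged;
\item on any bounded set, the periodized data agree with $(\sigma v,\sigma z,\sigma^2f)$ with probability tending to one;
\item a fixed translation changes the joint law of all fields by $O(1/L)$ in total variation;
\item $(w_L,g_L)$ is stationary, and by Lemma \ref{Lvol}
\begin{equation}\label{mom}
\langle w_L^2+(\partial_1w_L)^2+g_L^2\rangle\lesssim\sigma^4+\sigma^{36}.
\end{equation}
\end{itemize}

\step{3}{Tightness.}
By \eqref{mom}, the variables $J_L=\int\rho\,(w_L^2+(\partial_1w_L)^2+g_L^2)$ are tight. We claim that $w_L$ is tight in $L^2_{\rm loc}$. Let $w_L^\delta$ be its mollification in $x_1$ on the scale $\delta$. Locally, $w_L-w_L^\delta$ is of size $\delta J_L^{1/2}$ in $L^2$. The analogue of \eqref{constr} on the torus bounds $\partial_2w_L^\delta$ locally in $L^1_{x_2}L^\infty_{x_1}$, in terms of $\delta$, $J_L$ and local $L^2$ norms of the data. So for fixed $\delta$, $w_L^\delta$ is locally bounded in $W^{1,1}\cap L^\infty$, which embeds compactly into $L^2$. This proves the claim.

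By the theorems of Prokhorov and Skorokhod we may assume, along a subsequence and on another probability space, that $(\xi,v,z,f,w_L,g_L,J_L)$ converges almost surely. We use the local versions of the spaces $H^{-2}$ for $\xi$, $L^2_{x_2}H^{1/2}_{x_1}$ for $v$, $L^2$ for $z,f,w_L$, and $H^{-1}$ for $g_L$. In the limit, $v,z,f$ are still the fields associated with $\xi$, since their joint law is fixed. The limit $(\xi,w,g)$ is stationary and obeys \eqref{mom} by Fatou's lemma. As $J_L$ is bounded, $\partial_1w_L$ and $g_L$ converge weakly in $L^2(\rho\,dx)$. By interpolation, $w_L\to w$ locally in $L^2_{x_2}H^{1/2}_{x_1}$.

\step{4}{The limit is a ground state.}
Equation \eqref{constr} passes to the limit, since $u_L^2\to u^2$ in $L^1_{\rm loc}$ for $u_L=\sigma v+w_L$, and $|\partial_1|^{1/2}$ maps test functions into $L^2(\rho^{-1}dx)$.

Fix $\varphi=\partial_1\chi$, and put
\[
\beta_L=\partial_2\chi-u_L\varphi-\tfrac12\varphi^2,\qquad\gamma_L=R|\partial_1|^{\frac12}\beta_L .
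\]
The functions $\beta_L$ have a fixed compact support and converge in $L^2_{x_2}H^{1/2}_{x_1}$. The kernel of $R|\partial_1|^{1/2}$ decays like $|x_1|^{-3/2}$. Hence $\gamma_L\to\gamma$ in $L^2(\rho^{-1}dx)$.

With probability tending to one, the cutoff is inactive on the support of $\chi$. On that event, adding the periodization of $\varphi$ to $w_L$ changes $g_L$ by the periodization $\gamma_L^{\rm per}$ of $\gamma_L$. Moreover
\[
\int_{[0,L)^2}g_L\gamma_L^{\rm per}=\int_{\R^2}g_L\gamma_L,\qquad
\int_{[0,L)^2}(\gamma_L^{\rm per})^2=\int_{\R^2}\gamma_L^2+O\big(L^{-2}\|\beta_L\|_{L^2(\R^2)}^2\big).
\]
The second relation holds because the kernel of $|\partial_1|$ decays like $x_1^{-2}$. Multiplying \eqref{almost} by $L^2$, we see that the left-hand side of \eqref{gs}, evaluated at $(w_L,g_L)$, is at least $-o(1)$. Each of its terms converges by Step 3. Thus \eqref{gs} holds almost surely for a countable dense set of $\chi$, and then for all $\chi$ by continuity.
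\end{proof}

\section{Appendix: anisotropic Besov spaces}

Let $(\Delta_j)_{j\ge0}$ be a smooth Littlewood--Paley decomposition on the torus, where $\Delta_j$ localizes to $|k_1|+|k_2|^{2/3}\sim2^j$. Put $\|f\|_{B^s_p}=\sup_j2^{js}\|\Delta_jf\|_p$. The standard theory \cite[Chapter 2]{BCD} applies with the dimension replaced by $\frac52$. The identification of $C^s$ with the spaces of \cite{IO} follows from the semigroup characterization in \cite[Lemma 10 and Remark 1]{IO}.

\textit{Embeddings and multipliers.} Bernstein's inequality gives $B^s_p\subset B_q^{s-\frac52(\frac1p-\frac1q)}$ for $p\le q$. The operators
\[
\partial_1,\quad|\partial_1|,\quad\partial_2,\quad\LL^{-1}P,\quad|\partial_1|^{-1}\partial_2\LL^{-1}P
\]
change the exponent $s$ by $-1$, $-1$, $-\frac32$, $+2$, $+\frac32$, respectively, for all $1\le p\le\infty$. Indeed, $P$ is bounded on $L^p$, and the symbols are homogeneous. After a smooth cutoff to an annulus they lie in $H^r(\R^2)$ for $r<\frac32$, and so have integrable kernels. On the range of $\Delta_j$, the operator $R$ is a convolution in $x_1$ with a kernel of $L^1$ norm $\lesssim1+j$. Hence $R\colon B^s_p\to B^{s-\delta}_p$ for every $\delta>0$.

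\textit{Products.} Bony's decomposition gives
\begin{equation}\label{prod1}
B^s_p\cdot C^t\subset B_p^{\min\{s,t\}}\qquad\text{if }s+t>0,\ s,t\ne0,
\end{equation}
and
\begin{equation}\label{prod2}
B^1_p\cdot B^t_p\subset B_p^{t-\frac14}\qquad\text{if }p\ge2,\ -1<t\le1 .
\end{equation}
In \eqref{prod2}, the two paraproducts are estimated with $B^1_p\subset C^{-\frac14}$ and $B^t_p\subset C^{t-\frac54}$. The resonant part lies in $B_{p/2}^{1+t}\subset B_p^{t-\frac14}$.

\textit{A commutator.} Let $\kappa_\lambda$ be as in Section \ref{sec:rough}, and let $0<-t<s<1$. Then
\begin{equation}\label{comm}
\|\kappa_\lambda(\psi f)-\psi\,\kappa_\lambda f\|_\infty\lesssim\lambda^{s+t}\|\psi\|_{C^s}\|f\|_{C^t}.
\end{equation}
To see this, decompose $f=\sum_j\Delta_jf$. For $2^j\le C/\lambda$, H\"older continuity of $\psi$ bounds the contribution of $\Delta_jf$ by $\lambda^s2^{-jt}$, up to the norms. For larger $j$ we have $\kappa_\lambda\Delta_jf=0$, and only frequencies $\gtrsim2^j$ of $\psi$ enter $\kappa_\lambda(\psi\Delta_jf)$. That contribution is bounded by $2^{-j(s+t)}$. Summing over $j$ gives \eqref{comm}.

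\end{document}
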